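# A short proof of the initial data identification theorem for conservation laws with discontinuous flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona and Talamini characterized the initial data whose $AB$-entropy solution reaches a given profile at time $T$. They showed that these data form a cone, which need not be convex. Their proof rests on a classification of the attainable profiles and an explicit construction of the backward-forward solution. We give a short proof that needs neither. We identify their characteristics with the minimizers of an action and deduce the theorem from one variational identity. We also show that non-convexity occurs for every pair of fluxes and every connection, except possibly the one that is critical on both sides.

## 1. Introduction

### 1.1 Setting

Fix $T>0$ and consider
$$
u_t+f(x,u)_x=0,\qquad f(x,u)=\begin{cases}f_l(u),&x<0,\\ f_r(u),&x>0.\end{cases}\tag{1}
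$$
The fluxes $f_l,f_r\in C^2(\mathbb R)$ are uniformly convex, with minimum points $\theta_l,\theta_r$. A *connection* is a pair $A\le\theta_l$, $B\ge\theta_r$ with $f_l(A)=f_r(B)$. Subtracting the same constant from both fluxes changes nothing, so we assume
$$f_l(A)=f_r(B)=0 .$$
Define $\bar A\ge\theta_l$ and $\bar B\le\theta_r$ by $f_l(\bar A)=f_r(\bar B)=0$. Put $c(x)=A$ for $x<0$ and $c(x)=B$ for $x>0$.

A *solution* always means an $AB$-entropy solution. This is a bounded weak solution $u\in C([0,T];L^1_{\rm loc})$ of (1) that satisfies Kružkov's entropy inequalities on each side of the interface $x=0$, together with
$$
|u-c|_t+\big(\operatorname{sgn}(u-c)\,f(x,u)\big)_x\le0\quad\text{in }\mathcal D'(\mathbb R\times(0,T)).\tag{2}
$$
Each $u_0\in L^\infty(\mathbb R)$ has a unique solution $u(\cdot,t)=S_tu_0$ [3, 9, 15]. The function $c$ is a stationary solution. Set
$$I(\omega)=\{u_0\in L^\infty(\mathbb R):S_Tu_0=\omega\},$$
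and call $\omega$ *attainable* if $I(\omega)\neq\emptyset$. The *backward operator* is $S_T^-\omega(y)=\bar u(-y,T)$, where $\bar u$ is the solution for the flux $f(-x,\cdot)$, the connection $(\bar B,\bar A)$ and the datum $\omega(-x)$.

Besides well-posedness, we use two classical facts. Both concern Kružkov solutions for a single flux, on one side of the interface.

**(F1) Backward lines** (Dafermos [13]). For $t>0$, the function $u(\cdot,t)$ has locally bounded variation on $\mathbb R\setminus\{0\}$. We take it left-continuous there. Let $x\ne0$ and $w=u(x,t)$. Along the backward line $s\mapsto x-(t-s)f_u(x,w)$, $s<t$, both one-sided limits of $u$ equal $w$, until the line reaches the interface or time $0$. (The statement for the Cauchy problem localizes by finite speed of propagation.)

**(F2) Strong traces** (Panov [17, Theorem 1.4]; see [7, §2]). There are $u_l,u_r\in L^\infty(0,T)$ such that
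$$\lim_{h\downarrow0}\frac1h\int_0^h\!\!\int_0^T\big(|u(-x,t)-u_l(t)|+|u(x,t)-u_r(t)|\big)\,dt\,dx=0 .$$
Hence there is a sequence $h_n\downarrow0$, avoiding any prescribed null set, with $u(-h_n,\cdot)\to u_l$ and $u(h_n,\cdot)\to u_r$ a.e.

A *curve* is a Lipschitz real function of time, defined on $[0,T]$ unless stated otherwise. A curve $\zeta$ is a *characteristic* of $u$ if, for a.e. $t$,
$$
\begin{aligned}
&\dot\zeta=f_u\big(\zeta,u(\zeta-,t)\big)=f_u\big(\zeta,u(\zeta+,t)\big)&&\text{when }\zeta(t)\ne0,\\
&f_l(u_l(t))=f_r(u_r(t))=0&&\text{when }\zeta(t)=0 .
\end{aligned}
$$
These are the $AB$-genuine/interface characteristics of [1, Definition 3.1]. Let $C_0(u,x)$ be the set of initial points $\zeta(0)$ of the characteristics with $\zeta(T)=x$.

### 1.2 The theorem

**Theorem.** *Let $\omega$ be attainable, let $u_0^*=S_T^-\omega$, and let $u^*$ be the solution with datum $u_0^*$. The sets $C(x):=C_0(u^*,x)$ are nonempty and compact, and the following hold.*

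**(i)** *Let $u_0\in L^\infty(\mathbb R)$ and let $D$ be a primitive of $u_0-u_0^*$. The following are equivalent.*

- **(a)** $u_0\in I(\omega)$.
- **(b)** *For every $x\in\mathbb R$, the set $C(x)$ contains a global minimum point of $D$.*
- **(c)** *For every continuity point $\bar x$ of $\omega$ there is $\bar y\in C(\bar x)$ such that*
$$
\int_y^{\bar y}u_0\le\int_y^{\bar y}u_0^*\quad\forall\,y<\min C(\bar x),\qquad
\int_{\bar y}^{y}u_0\ge\int_{\bar y}^{y}u_0^*\quad\forall\,y>\max C(\bar x).
$$

**(ii)** *$I(\omega)$ is a cone with vertex $u_0^*$, and $u_0^*$ is its only extreme point. The cone is infinite dimensional unless every $C(x)$ is a singleton, in which case $I(\omega)=\{u_0^*\}$.*

**(iii)** *The cone is in general not convex. More precisely, whenever $(A,B)\ne(\theta_l,\theta_r)$, there is a piecewise constant attainable $\omega$ for which $I(\omega)$ is not convex.*

The main theorem of Ancona and Talamini [1, Theorem 1.1] states that (a)⇔(c), and that $I(\omega)$ is an infinite dimensional cone with vertex $u_0^*$, in general not convex. The singleton exception in (ii) is not mentioned in that statement, but it is recorded in [1, Theorem 3.6(i)]. It does occur, for example when $f_l=f_r=u^2/2$, $A=B=0$ and $\omega=0$.

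### 1.3 Previous work and what is new

To our knowledge, the only previous proof is that of [1]. It has three substantial ingredients.

1. The identity $S_TS_T^-\omega=\omega$ for attainable $\omega$. This is the main theorem of the companion paper [2]. It is proved there by classifying the attainable profiles, constructing $u^*$ explicitly, and approximating critical connections by non-critical ones.
2. Every solution reaching $\omega$ shares with $u^*$ a characteristic through each point $(x,T)$ [1, Proposition 4.2]. The proof uses that classification and construction, a blow-up argument, and a comparison of shock curves.
3. The sets $C(x)$ cover $\mathbb R$ [1, Lemma 4.3]. This is read off from the construction of $u^*$.

**What is new is the proof.** All three ingredients follow in a few lines in §3, with no distinction between classes of profiles or connections. No result of [1] or [2] is used. Criterion (b) and the generality of (iii) are by-products. In [1], non-convexity is shown by an example with Burgers' flux.

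We borrow the following ideas.

- Hopf–Lax formulas for $AB$-solutions are due to Adimurthi, Mishra and Veerappa Gowda [4]. See [10, 16] for the approach through flux-limited viscosity solutions, and [5] for an application to reachable sets. We prove the formula we need directly, together with the identification of its minimizers.
- For smooth fluxes, the forward-backward duality appears in [8]. It was applied to initial data identification by Colombo and Perrollaz [11], Esteve and Zuazua [14], and Colombo, Perrollaz and Sylla [12]. Its abstract form is the inversion theory of Akian, Gaubert and Kolokoltsov [6].
- The three-piece curve in Lemma 3, the monotonicity property (M), the crossing argument and the perturbations in §4 adapt ideas of [1, §§4–6].

## 2. Characteristics are the minimizers of an action

Let $L_i(v)=\max_w\,(vw-f_i(w))$ for $i=l,r$. Thus
$$vw-f_i(w)\le L_i(v),\quad\text{with equality if and only if }v=f_i'(w).\tag{3}$$
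Define
$$
L(x,v)=\begin{cases}L_l(v),&x<0,\\0,&x=0,\\L_r(v),&x>0,\end{cases}
\qquad J(\zeta)=\int_0^TL(\zeta,\dot\zeta)\,dt .
$$

Let $u$ be a solution. By (1) it has a Lipschitz *potential* $U$, unique up to a constant, with $U_x=u$ and $U_t=-f(x,u)$. By continuity in time, $U(\cdot,t)$ is a primitive of $u(\cdot,t)$ for every $t$.

**Lemma 1.** *Every curve satisfies*
$$\frac{d}{dt}U(\zeta(t),t)\le L(\zeta,\dot\zeta)\quad\text{a.e.}\tag{4}$$
*Equality holds a.e. if and only if $\zeta$ is a characteristic of $u$.*

*Proof.* By the theorems of Rademacher and Fubini, for a.e. $h$ the chain rule holds along $\zeta+h$:
$$
\big[U(\zeta(t)+h,t)\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\dot\zeta\,u(\zeta+h,t)-f\big(\zeta+h,u(\zeta+h,t)\big)\Big)dt\qquad\text{for all }t_1<t_2 .
$$
On intervals where $\zeta\neq0$, let $h\to0\pm$. For both signs we get
$$\frac d{dt}U(\zeta(t),t)=\dot\zeta\,u(\zeta\pm,t)-f\big(\zeta,u(\zeta\pm,t)\big)\quad\text{a.e. on }\{\zeta\ne0\}.$$
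By (3), this proves both assertions on $\{\zeta\ne0\}$.

Applying the chain rule to the zero curve with $h=\pm h_n$, and using (F2), gives
$$q(t):=-\frac{d}{dt}U(0,t)=f_l(u_l(t))=f_r(u_r(t))\quad\text{a.e.}$$
Two Lipschitz functions have the same derivative a.e. on the set where they agree. Hence $\frac d{dt}U(\zeta(t),t)=-q(t)$ a.e. on $\{\zeta=0\}$, and it remains to show that $q\ge0$.

Testing (2) with functions that concentrate at $x=0$ gives
$$q\,\big[\operatorname{sgn}(u_l-A)-\operatorname{sgn}(u_r-B)\big]\ge0\quad\text{a.e.}\tag{5}$$
If $q<0$, then $u_l>A$ and $u_r<B$, which contradicts (5). ∎

Applying Lemma 1 to two solutions gives a monotonicity property.

> **(M)** If $\tilde U$ is the potential of another solution, then $U-\tilde U$ is nondecreasing along every characteristic of $u$.

Let $E\subset\mathbb R\times[0,T]$ be the set of points $(x,t)$ reached by a characteristic of $u$ defined on $[0,t]$. It contains $\mathbb R\times\{0\}$.

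**Lemma 2.** *A uniform limit of characteristics of $u$ is a characteristic. The sets $C_0(u,x)$ are compact, and $E$ is closed.*

*Proof.* Let $\zeta_n\to\zeta$ uniformly. If $\zeta>0$ on $[s,t]$, then Lemma 1 and Jensen's inequality for $\zeta_n$ give, in the limit,
$$U(\zeta(t),t)-U(\zeta(s),s)\ge(t-s)\,L_r\Big(\frac{\zeta(t)-\zeta(s)}{t-s}\Big).$$
The same holds with $L_l$ if $\zeta<0$. Dividing by $t-s$ and letting $t\downarrow s$ gives equality in (4) a.e. on $\{\zeta\ne0\}$.

The stationary solution $c$ has potential $P(x)=x\,c(x)$. By (M), $U-P$ is nondecreasing along each $\zeta_n$, hence along $\zeta$. Its derivative along $\zeta$ is $-q$ a.e. on $\{\zeta=0\}$, so $q=0$ a.e. there. Thus $\zeta$ is a characteristic.

Since $u$ is bounded, its characteristics are uniformly Lipschitz, and the other assertions follow from the Arzelà–Ascoli theorem. (If $(x_n,t_n)\in E$ converge to $(x,t)$, apply the first assertion on $[0,t']$ for each $t'<t$.) ∎

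**Lemma 3.** *Every point $(x,T)$ is reached by a characteristic of $u$.*

*Proof.* We first show that $(0,t)\in E$ for a.e. $t$ with $q(t)>0$. At such a time, $u_l>\theta_l$ or $u_r<\theta_r$. Indeed, otherwise $u_l<A$ and $u_r>B$, which contradicts (5).

Suppose $u_l(t)>\theta_l$; the other case is symmetric. For large $n$ we have $u(-h_n,t)>\theta_l$, so the backward line (F1) from $(-h_n,t)$ stays in $\{x<0\}$ down to time $0$. Hence $(-h_n,t)\in E$. Since $E$ is closed, $(0,t)\in E$.

Now follow the backward line from $(x,T)$. If it reaches time $0$ without meeting the interface, we are done. Otherwise it meets the interface at a time $\tau$, where $\tau=T$ if $x=0$. Let $\sigma$ be the largest time in $[0,\tau]$ with $(0,\sigma)\in E$. By the first step, $q=0$ a.e. on $(\sigma,\tau)$. Take a characteristic reaching $(0,\sigma)$, continue it along the interface until time $\tau$, and then along the line to $(x,T)$. The result is a characteristic. ∎

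Integrating (4) and using Lemma 3, we obtain
$$
U(x,T)=\min_{\zeta(T)=x}\big\{U(\zeta(0),0)+J(\zeta)\big\},\tag{6}
$$
and **the minimizers are exactly the characteristics of $u$ ending at $x$.**

## 3. Proof of (i)

The sets $C(x)$ are nonempty and compact by Lemmas 2 and 3. Fix a primitive $W$ of $\omega$.

**The basic identity.** The problem that defines $S_T^-$ has Lagrangian $L(-x,v)$. Its action on the curve $t\mapsto-\zeta(T-t)$ is therefore $J(\zeta)$. Let $\bar U$ be the potential of $\bar u$ with $\bar U(x,0)=-W(-x)$. Then $V(y):=-\bar U(-y,T)$ is a primitive of $u_0^*$, and (6) for $\bar u$ reads
$$V(y)=\max_{\zeta(0)=y}\big\{W(\zeta(T))-J(\zeta)\big\}.\tag{7}$$
Put
$$\Delta(\zeta)=V(\zeta(0))+J(\zeta)-W(\zeta(T)),$$
and call $\zeta$ a *null curve* if $\Delta(\zeta)=0$. Formula (7) says that $\Delta\ge0$ and that a null curve starts at every point.

Given $u_0$ and $D$ as in (i), let $u$ be the solution with datum $u_0$, and let $U$ be its potential with $U(\cdot,0)=V+D$. Then (6) becomes
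$$
e(x):=U(x,T)-W(x)=\min_{\zeta(T)=x}\big\{D(\zeta(0))+\Delta(\zeta)\big\}.\tag{8}
$$
The minimizers are the characteristics of $u$. Moreover, $u_0\in I(\omega)$ if and only if $e$ is constant.

**(a)⇒(b).** Let $u_0\in I(\omega)$, and *normalize* $D$ by adding a constant so that $e\equiv0$. Inserting in (8) a null curve that starts at $y$ gives $D(y)\ge0$, for every $y$. Both terms in (8) are now nonnegative. So the characteristics of $u$ are exactly the null curves that start in $\{D=0\}$.

Since $I(\omega)\neq\emptyset$, it follows from Lemma 3 that a null curve ends at every point. Let $U^*$ be the potential of $u^*$ with $U^*(\cdot,0)=V$. Identity (8) for the datum $u_0^*$, with $D=0$, then gives $U^*(\cdot,T)=W$. Hence $u_0^*\in I(\omega)$, and the characteristics of $u^*$ are exactly the null curves. Consequently
$$
\bigcup_{x\in\mathbb R}C(x)=\mathbb R,\qquad C(x)\cap\{D=0\}=C_0(u,x)\ne\emptyset\tag{9}
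$$
for every $x$ and every $u_0\in I(\omega)$, with $D\ge0$ normalized. This proves (b), and also the three ingredients listed in §1.3.

**(b)⇒(c).** The inequalities in (c) say that $D(\bar y)\le D(y)$ for all $y\notin[\min C(\bar x),\max C(\bar x)]$. They hold at any global minimum point $\bar y$ of $D$.

**(c)⇒(a).** We use the following consequence of the intermediate value theorem.

> **(X)** If two curves end at the same point, then any curve starting between their initial points meets one of them.

Let $\bar x,\bar y$ be as in (c), and let $x\in\mathbb R$ be arbitrary. We claim that $e(\bar x)\le e(x)$. Take a characteristic $\xi$ of $u$ ending at $x$.

If $\xi(0)\notin[\min C(\bar x),\max C(\bar x)]$, then (8) and (c) give
$$e(\bar x)\le D(\bar y)\le D(\xi(0))\le e(x).$$

Otherwise, by (X), $\xi$ meets a characteristic $\eta$ of $u^*$ ending at $\bar x$, say at time $s$. By (M), $U-U^*$ is nonincreasing along $\eta$ and nondecreasing along $\xi$. Therefore
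$$e(\bar x)\le(U-U^*)(\xi(s),s)\le e(x).$$

So every continuity point of $\omega$ is a global minimum point of the continuous function $e$. These points are dense by (F1), and hence $e$ is constant. ∎

The last argument needs the inequalities in (c) only for a dense set of points $\bar x$.

## 4. Proof of (ii)

**Cone.** Condition (b) is preserved when $D$ is multiplied by $\lambda\ge0$. So $I(\omega)$ is a cone with vertex $u_0^*$.

**Dimension.** If every $C(x)$ is a singleton, then (9) forces $D\equiv0$, so $I(\omega)=\{u_0^*\}$.

Otherwise there are two characteristics of $u^*$ with the same end point and with initial points $\alpha<\beta$. By (X), any characteristic of $u^*$ starting in $(\alpha,\beta)$ meets one of them. Splicing at the meeting time gives a characteristic that starts at $\alpha$ or $\beta$ and ends where the given one does. So every $C(x)$ has a point outside $(\alpha,\beta)$. Hence every Lipschitz $D\ge0$ vanishing outside $(\alpha,\beta)$ satisfies (b). The derivatives of these functions span an infinite dimensional space.

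**Extreme point.** Let $x>0$ be a continuity point of $\omega$. Let $\zeta$ be a characteristic of $u^*$ that ends at $x$ and is positive on $[s,T]$. Lemma 1, applied to segments, gives
$$W(x')\le U^*(\zeta(s),s)+(T-s)L_r\Big(\frac{x'-\zeta(s)}{T-s}\Big)\qquad(x'>0).$$
By Jensen's inequality, equality holds at $x'=x$. Differentiating there and using $L_r'=(f_r')^{-1}$ gives $\zeta(s)=x-(T-s)f_r'(\omega(x))$. Thus
$$C(x)\text{ is a singleton whenever }x-Tf_r'(\omega(x))\ge0.\tag{10}$$

In particular, $C(x)=\{y\}$ for some large $x$. Suppose that $u_0^*+D'$ and $u_0^*-D'$ both lie in $I(\omega)$. By (b), $D$ attains both its minimum and its maximum at $y$, so $D'=0$. The cone therefore contains no line through $u_0^*$, and $u_0^*$ is extreme. Every other point lies inside a ray of the cone and is not extreme. ∎

## 5. Proof of (iii)

By the symmetry $u(x,t)\mapsto-u(-x,t)$, which exchanges the two sides, we may assume $B>\theta_r$. Then
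$$b=f_r'(B),\qquad\bar b=-f_r'(\bar B),\qquad m=-f_r(\theta_r)$$
are positive. Choose $R>0$ so small that
$$R/b+R/\bar b\le T,\qquad (B-\bar B)R\le mT.\tag{11}$$
Fix $p>\bar A$ and put $s=f_l(p)/(p-A)$, so that $0<s<f_l'(p)$. Define
$$
u^1(x,t)=\begin{cases}p,&x<s(t-T),\\ A,&s(t-T)<x<0,\\ B,&0<x<R,\\ \bar B,&x>R.\end{cases}
$$
This is a solution: the two outer jumps are admissible shocks, and $u^1=c$ near the interface for $t<T$. Let $\omega=u^1(\cdot,T)$ and take $W(0)=0$. Then $W\le P$, where $P(x)=x\,c(x)$, with equality on $[0,R]$.

**Step 1: $C_0(u^1,R/2)=\{0\}$.** Traced backward from $(R/2,T)$, a characteristic reaches the interface at time $T-R/(2b)$. At earlier times $u^1=c$ near the interface, so $|\zeta|$ is nondecreasing there. Hence the characteristic stays on the interface down to time $0$.

**Step 2: $R\in C(x)$ for all $x\in[0,R]$.** Consider the curve that runs from $R$ to $0$ with velocity $-\bar b$, waits there, and leaves with velocity $b$ so as to reach $x$ at time $T$. It exists by (11). By (3), its action is $J=-\bar BR+Bx$, so $W(x)-J=\bar BR$.

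To see that this is a null curve, it suffices by (7) to show that $W(z)-J(\zeta)\le\bar BR$ for every curve $\zeta$ from $R$ to any point $z$.

- Suppose $\zeta$ meets the interface. Before the first meeting time, use $L_r(v)\ge\bar Bv$. After it, use Lemma 1 for the solution $c$. This gives $J(\zeta)\ge-\bar BR+P(z)\ge-\bar BR+W(z)$.
- Suppose $\zeta>0$ throughout. Use $L_r(v)\ge\theta_rv+m$ and $W(z)\le BR+\theta_r(z-R)$. By (11), $W(z)-J(\zeta)\le BR-mT\le\bar BR$.

**Step 3: two data whose convex combinations fail.** Let $G=\mathbb R\setminus\big(-Tf_l'(p),\,R+T\bar b\big)$. For $x\notin[0,R]$, the backward line of $u^1$ from $(x,T)$ has its initial point in $G$. By (9), this point belongs to $C(x)$. Together with Step 2, this shows that
$$D_2=\operatorname{dist}\big(\cdot\,,G\cup\{R\}\big)$$
satisfies (b). So $u_0^*+D_2'\in I(\omega)$.

Let $D_1\ge0$ be the normalized primitive of $u^1(\cdot,0)-u_0^*$. For $0<\lambda<1$, put $D=\lambda D_1+(1-\lambda)D_2$. Both $D_1$ and $D_2$ vanish at the initial points just mentioned, so $\min D=0$.

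By (9) and Step 1, the only zero of $D_1$ in $C(R/2)$ is $0$, and $D_2(0)>0$. Hence $D>0$ on $C(R/2)$, and (b) fails. No proper convex combination of the two data $u^1(\cdot,0)$ and $u_0^*+D_2'$ belongs to $I(\omega)$. ∎

This completes the proof of the theorem. The restriction on the connection in (iii) cannot be dropped. If $f_l=f_r$ and $A=B=\theta_l$, the solutions are Kružkov's, and $I(\omega)$ is convex [11].

## 6. Two remarks

These concern the supplementary assertions of [1, Theorem 3.6]. They are not needed for the main theorem.

**A convexity criterion.** Let $K$ be the closure of the union of those sets $C(x)$ that are singletons. If $K$ meets $C(x)$ for a dense set of $x$, then §3 gives
$$I(\omega)=\{u_0^*+D':\ D\ge0\text{ Lipschitz},\ D|_K=0\},$$
which is convex. Together with (10) and its mirror image, this proves [1, Theorem 3.6(iii)].

**A shock need not destroy uniqueness.** Take $f_l=f_r=(u^2-1)/2$, $(A,B)=(-1,1)$, $T=4$ and $u_0=2\operatorname{sgn}(x-1)$. The solution is the usual centred rarefaction, except that for $t>1$ it equals $-1$ on $(1-t,0)$ and $1$ on $(0,(\sqrt t-1)^2)$. So $\omega=S_Tu_0$ jumps from $1$ to $0$ at $x=1$.

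For $y\ne1$, the line $y+2t\operatorname{sgn}(y-1)$ is the only characteristic reaching its end point, because near this line $u$ is constant and has nonzero flux. By (9), $u_0=u_0^*$. Hence $K=\mathbb R$ and $I(\omega)=\{u_0\}$.

Thus uniqueness of the datum does not imply that $\omega$ is continuous on $\mathbb R\setminus\{0\}$, contrary to the last sentence of Theorem 3.6(i) in the arXiv version of [1]. The same phenomenon for a smooth $x$-dependent flux was found in [12].
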